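\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\gen}{Gen}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Bot}{Bot}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\LL{{\cal L}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\f{{\mathfrak f}}
\def\m{{\mathfrak m}}
\def\one{{\mathbf 1}}
\def\wh{\widehat}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex\medskip}
\def\tm#1{\item[{\rm (#1)}]}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{3mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{Schur rings over a finite commutative ring:\\ a classification by characters}
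\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Schur rings over a finite commutative ring $R$ that are invariant
under $R^\times$ in two cases: when $R$ is a product of chain rings of pairwise
coprime characteristics, and when $R$ is arbitrary and each ideal is a union of basic
sets. Every such Schur ring is spanned by multiplicative characters placed on sections
of $R$, and we determine exactly which sets of characters occur. This solves the
problem of Evdokimov and Ponomarenko of describing the Schur rings over products of
Galois rings of coprime characteristics, with no restriction on parity or purity. We
deduce an extension of the Leung--Man theorem and find all chain rings for which that
theorem holds.
\end{abstract}

\section{Introduction}

Let $R$ be a finite commutative ring with identity and $V$ a finite $R$-module. By an
{\it S-ring over $V$} we mean a Schur ring over the additive group of $V$ whose basic
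sets are permuted by the group $R^\times$ (see Section~\ref{app}). For $V=R$ this
notion is due to Evdokimov and Ponomarenko~\cite{EP05}. The model example is the
{\it cyclotomic} ring $\cyc(K,R)$, whose basic sets are the orbits of a group
$K\le R^\times$; the associated Cayley scheme is the cyclotomic scheme studied
in~\cite{EP08}. For $R=\ZZ_n$ the invariance is automatic by the Schur theorem on
multipliers, so that one obtains all S-rings over a cyclic group.

The latter are described by the Leung--Man theorem~\cite{LM96,LM98}: each of them has
rank~$2$, or is cyclotomic, or is a non-trivial tensor or generalized wreath product.
In~\cite{EP05} it was proposed to carry this theory over to finite commutative rings,
with a complete description for the products of Galois rings of pairwise coprime
characteristics as the first goal. The normality of the cyclotomic building blocks was
investigated in~\cite{EP08}, and the Leung--Man theorem was extended to the Galois
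rings of odd characteristic in~\cite{EP10}. For products of odd characteristic,
paper~\cite{EP14} describes the pure S-rings, i.e. those in which the basic set
containing~$1$ is not a union of cosets of a nonzero ideal. It also records two
obstacles to going further. Some non-pure S-rings are not generalized wreath products,
and in even characteristic some pure S-rings are not cyclotomic although all ideals
are unions of basic sets. To our knowledge the problem has remained open, even for the
Galois rings of even characteristic.

We solve it for a wider class of rings. A {\it chain ring} is a local ring whose
maximal ideal is principal. We call $R$ a {\it CC-ring} (componentwise chain ring) if
it is a product of chain rings of pairwise coprime characteristics. Thus $\ZZ_n$, the
products of Galois rings mentioned above, and the rings $\F_q[t]/(t^n)$ are CC-rings.
As in~\cite{EP14}, an S-ring $\A$ over $V$ is {\it dense} if every submodule of $V$ is
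an $\A$-submodule, i.e. a union of basic sets. All cyclotomic rings are dense.

Instead of decomposing the basic sets, we view an S-ring as a space of complex
functions on $V$ and decompose it under $R^\times$. The {\it conductor} $\f(\chi)$ of
a character $\chi$ of $R^\times$ is the largest ideal $\f$ such that $\chi$ is trivial
on $R^\times\cap(1+\f)$.

\begin{definition}
A {\rm labelled section} of $V$ is a pair $(\chi,I/J)$, where $\chi$ is a character of
$R^\times$ and $J\le I$ are submodules of $V$ with $I/J\cong R/\f(\chi)$. We call
$\chi$, $I$ and $J$ its label, top and bottom. Having chosen a generator $g+J$ of
$I/J$, we define its {\rm character function} on $V$ by
$$
\theta(\chi,I/J)(x)=
\begin{cases}
\chi(u), &\text{if $x\in ug+J$ with $u\in R^\times$,}\\
0,       &\text{otherwise.}
\end{cases}
$$
\end{definition}

Another choice of $g$ multiplies this function by a root of unity, which we ignore.
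For the trivial character we have $I=J$, and the character function is the indicator
of~$I$. The following statement is the key result of the paper.

\begin{theorem}\label{span}
Let $\A$ be an S-ring over $V$. Suppose that $R$ is a CC-ring and $V$ is cyclic, or
that $R$ and $V$ are arbitrary and $\A$ is dense. Then $\A$ is spanned by character
functions $\theta(\chi,I/J)$ in which $I$ and $J$ are $\A$-submodules.
\end{theorem}

For a CC-ring the character functions form a basis of the group algebra of $R^+$. So
every S-ring over $R$ is spanned by a part of one fixed basis, and it remains to say
which parts occur. Sections $I/J$ and $I'/J'$ are {\it perspective} if $I=I'+J$ and
$J'=I'\cap J$, or the same holds with the two sections interchanged. A module is
{\it cocyclic} if its character module is cyclic. All sections of a CC-ring are both
cyclic and cocyclic.

\begin{definition}\label{sys}
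A {\rm system} on $V$ is a pair $(\LL,\Sigma)$. Here $\LL$ is a set of submodules that
contains $0$ and $V$ and is closed under sums and intersections, and $\Sigma$ is a set
of labelled sections with tops and bottoms in $\LL$ that contains $(1,I/I)$ for all
$I\in\LL$. The following conditions are required.
\begin{enumerate}
\tm{S1} If $(\chi,I/J)\in\Sigma$ and $I'/J'$ is perspective to $I/J$, where
$I',J'\in\LL$, then $(\chi,I'/J')\in\Sigma$.
\tm{S2} If $I\in\LL$ is cyclic, then the labels of the members $(\chi,I/J)$ of
$\Sigma$ with top $I$ form a group $\Top(I)$. For each such member, $\LL$ contains all
maximal submodules of $I$ that contain $J$.
\tm{S3} If $J\in\LL$ and $V/J$ is cocyclic, then the labels of the members
$(\chi,I/J)$ of $\Sigma$ with bottom $J$ form a group $\Bot(J)$. For each such member,
$\LL$ contains all $L$ such that $J<L\le I$ and $L/J$ is simple.
\end{enumerate}
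\end{definition}

\begin{theorem}\label{main}
Assign to a system $(\LL,\Sigma)$ the linear span $\A$ of the character functions of
the members of $\Sigma$.
\begin{enumerate}
\tm{1} If $R$ is a CC-ring and $V$ is cyclic, then this is a bijection from the systems
on $V$ onto the S-rings over $V$.
\tm{2} For arbitrary $R$ and $V$, this is a bijection from the systems in which $\LL$
consists of all submodules onto the dense S-rings over $V$.
\end{enumerate}
In both cases $\LL$ is the set of $\A$-submodules.
\end{theorem}

The basic sets of $\A$ are written down in formula~(\ref{basic}). With $R$ a quotient
of~$\ZZ$, statement~(2) describes the S-rings over an arbitrary finite abelian group in
which every subgroup is a union of basic sets. The hypotheses of Theorem~\ref{span}
cannot simply be omitted (Remark~\ref{limits}).

For a chain ring the answer is especially short. Let $\m$ be the maximal ideal and $n$
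the {\it length}, i.e. the least integer with $\m^n=0$. A character has {\it level} $c$
if its conductor is $\m^c$, where $0\le c\le n$.

\begin{theorem}\label{chain}
The S-rings over a chain ring of length $n$ are in one-to-one correspondence with the
following data: a set $D$ with $\{0,n\}\subset D\subset\{0,\ldots,n\}$, and for each
$0\le i<j\le n$ a set $P(i,j)$ of characters of level $j-i$, such that
\begin{enumerate}
\tm{1} if $P(i,j)\ne\emptyset$, then $i,\,i+1,\,j-1,\,j\in D$,
\tm{2} the sets $\{1\}\cup\bigcup_jP(k,j)$ and $\{1\}\cup\bigcup_iP(i,k)$ are groups
for every $k$.
\end{enumerate}
The S-ring has rank $2$ or is a non-trivial generalized wreath product iff
$P(0,n)=\emptyset$. It is cyclotomic iff $D=\{0,\ldots,n\}$ and $P(i,j)$ depends only
on $j-i$.
\end{theorem}

It turns out that the Galois rings of even characteristic need just one new family of
building blocks, and that this family lives in characteristic~$8$.

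\begin{theorem}\label{galois}
Let $R=\GR(2^n,d)$ and $U=1+2R$. The S-rings over $R$ that are not of rank~$2$, not
cyclotomic, and not non-trivial generalized wreath products exist iff $n=3$ and $d>1$.
They are exactly those with the basic sets
$$
\{0\},\qquad uK,\qquad 2uK',\qquad 4uK\qquad\quad(u\in R^\times),
$$
where $K,K'\le R^\times$ are such that $[U:K\cap U]=2$, $K\not\ge 1+4R$, $K'\ge U$ and
$K'\ne KU$.
\end{theorem}

Finally, we return to the decomposition of Leung and Man. Call a chain ring
{\it classical} if it has length at most~$2$, or is a Galois ring of odd characteristic,
or is $\ZZ_{2^n}$, or has length~$3$ and $2\in\m^2$. Let $R=\prod_pR_p$ be a CC-ring,
where the residue field of $R_p$ has characteristic $p$ and order $q_p$. Denote by
$\Gamma(R)$ the digraph on the primes $p$ for which $R_p$ is not a field, with an arc
$p\to p'$ whenever $p$ divides $q_{p'}-1$.

\begin{theorem}\label{LM}
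Let $R$ be a CC-ring with classical components such that $\Gamma(R)$ has no directed
cycle. Then every S-ring over $R$ has rank~$2$, or is cyclotomic, or is a non-trivial
tensor or generalized wreath product. Conversely, if this conclusion holds for all
quotient rings of a chain ring, then that chain ring is classical.
\end{theorem}

The hypothesis is inherited by quotient rings. It holds for $\ZZ_n$, because there an
arc $p\to p'$ forces $p<p'$. So Theorem~\ref{LM} contains the Leung--Man theorem and
its analog from~\cite{EP10}; neither is used in the proof. Some condition on
$\Gamma(R)$ is needed, as the example in \cite[Theorem~1.1]{EP14} shows. We do not
determine the automorphism groups of the new S-rings.

The proof of Theorem~\ref{span} rests on two observations. If a character is
non-trivial on every component of $R$, then its character functions have disjoint
supports, and so do their Fourier transforms. The absolute values on the two sides
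differ by a factor that determines the section, and this separates the functions. If
the character is trivial on some component, then a congruence modulo a prime splits
each eigenfunction into two parts that live on smaller modules.

The congruence is the one behind the Schur theorem on multipliers~\cite{W64}.
Lemma~\ref{fourier} is the standard evaluation of primitive Gauss sums over a finite
ring~\cite{La53}, and for $\ZZ_n$ Dirichlet characters were used to diagonalize the
Fourier transform in~\cite{Mo80}. Perspective sections of S-rings over cyclic groups
were exploited in~\cite{EP13}. For $\ZZ_n$ with all labels trivial, Theorem~\ref{main}
is Muzychuk's description of rational S-rings~\cite{Mu93}, and for $\ZZ_{p^n}$ with $p$
odd, Theorem~\ref{chain} is a form of P\"oschel's classification~\cite{Po74}.

Section~\ref{rings} collects the properties of rings and character functions.
Theorems~\ref{span} and~\ref{main} are proved in Sections~\ref{sspan} and~\ref{smain},
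Theorems~\ref{chain} and~\ref{galois} in Section~\ref{schain}, and Theorem~\ref{LM} in
Section~\ref{sLM}. The facts on S-rings that we need are gathered in Section~\ref{app}.
\medskip

{\bf Notation.}
The indicator function of $X\subset V$ is $\one_X$. The pointwise product of functions
is written $\varphi\psi$, and their convolution $\varphi*\psi$.

For a character $\chi$ of $R^\times$, we denote by $E_\chi$ the space of functions with
$\varphi(ux)=\chi(u)\varphi(x)$ for all $u\in R^\times$, and set $\A_\chi=\A\cap E_\chi$.

The set of $x\in I$ with $Rx+J=I$ is denoted by $\gen(I/J)$, and $\gen(I)=\gen(I/0)$.

For a chain ring we set $U_k=1+\m^k$, $k\ge 1$. For a CC-ring, the $p$-components of a
module $I$ and of a character $\chi$ are $I_p$ and $\chi_p$, and $c_p(\chi)$ is the
level of~$\chi_p$.

\section{Finite commutative rings and character functions}\label{rings}

\subsection{Finite rings.}
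The ring $R$ is a product of local rings (see~\cite{MD74}). Hence every unit of a
quotient ring of $R$ lifts to a unit of $R$, and the generators of a cyclic module form
one orbit of $R^\times$. For proper ideals $\mathfrak a,\mathfrak b$ of a local ring we
have $(1+\mathfrak a)(1+\mathfrak b)=1+\mathfrak a+\mathfrak b$. So conductors exist,
and clearly $\f(\chi\chi')\supset\f(\chi)\cap\f(\chi')$.

Let $R$ be a CC-ring and $V$ a cyclic module. Then $V$ is the direct sum of its Sylow
subgroups $V_p$, and the submodules of each $V_p$ form a chain. The same is true of the
character module $\wh V$. Therefore all sections of $V$ and $\wh V$ are cyclic, the
lattice of submodules of $V$ is distributive, and a submodule is determined by its
order. A local ring is additively generated by its units, and the rings $R_p$ have
coprime orders. So $R^\times$ generates $R^+$, and every $R^\times$-invariant subgroup
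of $V$ or $\wh V$ is a submodule.

\subsection{Character functions.}
Let $R$ and $V$ be arbitrary. Up to a scalar, $\theta(\chi,I/J)$ is the only nonzero
function in $E_\chi$ that is constant on the cosets of $J$ and vanishes outside
$\gen(I/J)$. If $I$ is cyclic, then necessarily $J=\f(\chi)I$.

\begin{lemma}\label{value}
If $\varphi\in E_\chi$ and $\varphi(x)\ne0$, then $\ann(x)\subset\f(\chi)$. In
particular, $(\chi,I/\f(\chi)I)$ with $I=Rx$ is a labelled section.
\end{lemma}
\proof Each unit $u\in1+\ann(x)$ fixes $x$, and so $\chi(u)=1$.\bull

\begin{lemma}\label{persp}
Let $\theta=\theta(\chi,I/J)$, let $L$ be a submodule, and set $I'=I\cap L$,
$J'=J\cap L$. If $I'+J\ne I$, then $\theta\one_L=0$. Otherwise
$$
\theta\one_L=\theta(\chi,I'/J'),\qquad \theta(\chi,I'/J')*\one_J=|J'|\,\theta.
$$
\end{lemma}
\proof If $L$ meets $\gen(I/J)$, then $I'+J=I$. When the latter holds, both formulas
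follow from the natural isomorphism $I'/J'\to I/J$.\bull

\begin{lemma}\label{fourier}
If $(\chi,I/J)$ is a labelled section of $V$, then $(\chi^{-1},J^\bot/I^\bot)$ is a
labelled section of $\wh V$. The Fourier transform of $\theta(\chi,I/J)$ equals
$\gamma\,\theta(\chi^{-1},J^\bot/I^\bot)$, where $|\gamma|=|J|\cdot|I/J|^{1/2}$.
\end{lemma}
\proof The transform vanishes outside $J^\bot$. On $J^\bot$ it equals $|J|$ times the
transform computed on $I/J$, whose character module is $J^\bot/I^\bot$. So we may assume
that $V=I=R/\f$ and $J=0$, where $\f=\f(\chi)$. The function $\wh\theta$ is nonzero and
lies in $E_{\chi^{-1}}$. If $\wh\theta(\xi)\ne0$, then $\ann(\xi)=\f$ by
Lemma~\ref{value}. Since $|\wh V|=|R/\f|$, the element $\xi$ generates $\wh V$. Thus
$\wh V\cong R/\f$ and $\wh\theta$ is a multiple of $\theta(\chi^{-1},\wh V/0)$. The
Parseval identity gives $|\gamma|^2=|V|$.\bull

\begin{lemma}\label{indep}
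The character functions on a cyclic module over a CC-ring are linearly independent.
\end{lemma}
\proof It suffices to consider one label $\chi$. Then a labelled section is determined
by its top $I$, and its function vanishes outside $I$ and does not vanish on $\gen(I)$.
Given a non-trivial linear relation, evaluate it at a generator of a maximal top
occurring in it to get a contradiction.\bull

\section{Proof of Theorem~\ref{span}}\label{sspan}

Since $\A$ is invariant under the abelian group $R^\times$, we have
$\A=\bigoplus_\chi\A_\chi$. So we may treat each character separately.

\subsection{CC-rings.}
Let $R$ be a CC-ring and $V\ne0$ a cyclic module.

\begin{lemma}\label{split}
Suppose that $\chi_p=1$ for some $p$ with $V_p\ne0$. Then every $\varphi\in\A_\chi$ is a
sum of two functions from $\A_\chi$, one supported on a proper $\A$-submodule and the
other constant on the cosets of a nonzero $\A$-submodule.
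\end{lemma}
\proof Write the elements of $V$ as $(y,z)\in V_p\times V'$, where $V'$ is the sum of
the other components. Let $W$ be the minimal submodule of $V_p$, and $0\ne w\in W$. For
an $R_p^\times$-invariant function $\psi$ set
$$
(\Delta\psi)(y,z)=
\begin{cases}
\psi(0,z)-\psi(w,z), &\text{if $y=0$,}\\
0,                   &\text{if $y\ne0$.}
\end{cases}
$$
We claim that $\Delta\varphi\in\A$. The level sets of $\varphi$ are
$R_p^\times$-invariant $\A$-sets, so it suffices to check that $\Delta\one_X\in\A$ for
each such set $X$.

The orbits of $R_p^\times$ on $V_p$ are $\{0\}$, the set $W\setminus\{0\}$ of size
$q_p-1$, and sets of size $q_p^k(q_p-1)$ with $k\ge1$. Therefore
\begin{equation}\label{count}
|\{y:\ (y,z)\in X\}|\equiv\one_X(0,z)-\one_X(w,z)\pmod p.
\end{equation}
Choose a power $s$ of $p$ that annihilates $V_p$ and acts identically on $V'$. Modulo
$p$, the $s$th convolution power of $\one_X$ equals $\sum_{x\in X}\one_{\{sx\}}$, which
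is congruent to $\Delta\one_X$ by~(\ref{count}). The values of $\Delta\one_X$ are $0$
and $\pm1$. Hence its support $Z$ is the set on which an integer-valued function from
$\A$ is not divisible by $p$. So $Z$ is an $\A$-set, and
$\Delta\one_X=\one_{Z\cap X}-\one_{Z\setminus X}\in\A$. The claim is proved.

Clearly, $\Delta\varphi\in E_\chi$. The support of this function generates an
$R^\times$-invariant $\A$-subgroup of $V'$, and hence a proper $\A$-submodule. The
function $\varphi-\Delta\varphi$ is constant on the cosets of $W$. Indeed, for $y\in W$
this follows from the definition of $\Delta$, and for $y\notin W$ from the inclusion
$y+W\subset R_p^\times y$. So its group of periods is a nonzero $R^\times$-invariant
$\A$-subgroup, i.e. a nonzero $\A$-submodule.\bull

\begin{lemma}\label{separate}
Suppose that $\chi_p\ne1$ for all $p$ with $V_p\ne0$. Then $\A_\chi$ is spanned by
functions $\theta(\chi,I/J)$ in which $I$ and $J$ are $\A$-submodules.
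\end{lemma}
\proof Set $\f=\f(\chi)$. By the hypothesis, for every submodule $I$ of $V$ or $\wh V$
the module $\f I$ lies in all maximal submodules of $I$. So $\gen(I/\f I)=\gen(I)$.
By Lemma~\ref{value}, any $\varphi\in\A_\chi$ can therefore be written as
$$
\varphi=\sum_Ia_I\theta_I,\qquad \theta_I=\theta(\chi,I/\f I),
$$
where $I$ runs over the submodules with $I/\f I\cong R/\f$. The function $\theta_I$ has
support $\gen(I)$ and absolute value~$1$ there. By Lemma~\ref{fourier}, the function
$\wh\theta_I$ has support $\gen((\f I)^\bot)$ and absolute value $|I|\,|R/\f|^{-1/2}$
there. Distinct modules $I$ have distinct orders, and then so do the modules $\f I$.
Thus the supports of the $\theta_I$ are pairwise disjoint, and so are those of
the~$\wh\theta_I$.

Let $a_I\ne0$. Multiplying $\varphi$ by the indicator of a level set of $|\varphi|$, we
may assume that all nonzero coefficients have the same absolute value. Then
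$|\wh\varphi|$ takes distinct values on the supports of the distinct terms. Multiplying
$\wh\varphi$ by the indicator of a level set of $|\wh\varphi|$, we get
$\wh\theta_I\in\wh\A$. So $\theta_I\in\A$. The supports of $\theta_I$ and $\wh\theta_I$
generate the groups $I$ and $(\f I)^\bot$ respectively. Hence $I$ and $\f I$ are
$\A$-submodules.\bull

The first case of Theorem~\ref{span} now follows by induction on $|V|$, the case $V=0$
being trivial. If Lemma~\ref{separate} does not apply to $\chi$, then by
Lemma~\ref{split} each element of $\A_\chi$ lies in $\A_I+\A_{V/J}$ for some
$\A$-submodules $I\ne V$ and $J\ne0$. The modules $I$ and $V/J$ are cyclic, and their
character functions are character functions on $V$. So the induction hypothesis applies
to $\A_I$ and $\A_{V/J}$.

\subsection{Dense S-rings.}
Let $R$ and $V$ be arbitrary and $\A$ dense. For a cyclic submodule $I$, the function
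$\one_{\gen(I)}$ is a linear combination of indicators of submodules, and so belongs to
$\A$. Thus it suffices to consider a function $\varphi\in\A_\chi$ with support
$\gen(I)$, where $I=Rx$. By Lemma~\ref{value} we have $\ann(x)\subset\f=\f(\chi)$ and
the function $\theta=\theta(\chi,I/\f I)$ is defined.

The function $\varphi*\one_{\f I}\in\A_\chi$ is constant on the cosets of $\f I$ and
vanishes outside $\gen(I/\f I)$. Any generator of $I$ lying in $x+\f I$ has the form
$ux$ with a unit $u\in1+\f$, and $\varphi(ux)=\varphi(x)$. So this function does not
vanish at $x$, whence $\theta\in\A$. Finally, $\varphi$ is a multiple of
$\theta\one_{\gen(I)}$, and hence a linear combination of functions $\theta\one_L\in\A$
with $L$ a submodule. By Lemma~\ref{persp} each of them is zero or a character
function.\bull

\begin{remark}\label{limits}\rm
Let $\F$ be a field with $|\F|>2$. The partition of $\F\times\F$ by Hamming weight
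defines an S-ring of rank~$3$ over the ring $\F\times\F$. It lies in $E_1$, and only two
ideals are unions of basic sets. So the conclusion of Theorem~\ref{span} fails for it.
Next, let $R$ be a local ring with residue field $\F$ that is not a chain ring. Then
$\m/J\cong\F^2$ for some ideal $J\supset\m^2$. The conclusion fails in the same way for
the S-ring whose basic sets are $\{0\}$, $J\setminus\{0\}$ (if nonempty), the preimages
of the two nonzero weight classes, and $R^\times$.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{smain}

Both cases of the theorem are preserved by passing from $V$ to $\wh V$. Replacing $L$ by
$L^\bot$ and $(\chi,I/J)$ by $(\chi^{-1},J^\bot/I^\bot)$ preserves condition~(S1) and
interchanges (S2) and~(S3). By Lemma~\ref{fourier} this corresponds to the Fourier
transform.

\subsection{From a system to an S-ring.}
Let $(\LL,\Sigma)$ be a system as in the theorem and $\A$ the corresponding span. For
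$I\in\LL$ denote by $Y(I)$ the set of all $x$ for which $I$ is the smallest member of
$\LL$ containing $x$. In both cases $Y(I)\ne\emptyset$ iff $I$ is cyclic, and then
$\gen(I)\subset Y(I)$. The nonempty sets $Y(I)$ partition $V$, and by M\"obius inversion
$\one_{Y(I)}$ is a linear combination of the functions $\one_L$, $L\in\LL$.

By Lemma~\ref{persp} and (S1), the space $\A$ is closed under multiplication by these
functions. So it is the direct sum of the spaces $\A\one_{Y(I)}$. If $\theta$ is the
function of a member of $\Sigma$, then $\theta\one_I$ is zero or the function of a member
of $\Sigma$ with top inside $I$. It vanishes on $Y(I)$ unless that top equals $I$.
Therefore
\begin{equation}\label{local}
\A\one_{Y(I)}=\bigoplus_{\chi\in\Top(I)}\C\,\theta_\chi\one_{Y(I)},
\qquad\theta_\chi=\theta(\chi,I/\f(\chi)I).
\end{equation}

Fix a generator $g$ of $I$ and use it to normalize all $\theta_\chi$. Let $x=rg\in Y(I)$.
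By (S2), the element $x$ lies in no maximal submodule of $I$ containing $\f(\chi)I$. So
$r$ is a unit modulo $\f(\chi)$ for every $\chi\in\Top(I)$, and hence modulo the
intersection $\f_I$ of these conductors. Choose $u\in R^\times$ with $u\equiv r$ modulo
$\f_I$. Then $\theta_\chi(x)=\chi(u)$ for all $\chi\in\Top(I)$. It follows that
$\theta_\chi\theta_{\chi'}=\theta_{\chi\chi'}$ on $Y(I)$.

Thus $\A$ is closed under pointwise multiplication. The same argument for the dual system
shows that it is closed under convolution. It contains $\one_V$ and $\one_{\{0\}}$ and is
$R^\times$-invariant, so it is an S-ring over $V$. Moreover, if $K_I$ is the intersection
of the kernels of the characters in $\Top(I)$, then the basic sets of $\A$ are
\begin{equation}\label{basic}
Y(I)\cap(uK_Ig+\f_II),\qquad I=Rg\in\LL,\quad u\in R^\times.
\end{equation}

\subsection{Injectivity.}
Let us recover the system from $\A$. Let $L$ be an $\A$-submodule. Since
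$\one_L\in\A_1$, it is constant on each $Y(I)$ by~(\ref{local}). If $L$ meets $Y(I)$, it
therefore contains $\gen(I)$, and hence $I$. So $L$ is a sum of members of $\LL$, and
$\LL$ is the set of all $\A$-submodules.

Now suppose that $\theta(\chi,I/J)\in\A$ with $I,J\in\LL$. Take $x\in\gen(I/J)$, and let
$x\in Y(I')$. Then $I'\le I$ and $I'+J=I$. Since $\theta(\chi,I/J)$ does not vanish at
$x$, formula~(\ref{local}) gives $\chi\in\Top(I')$. As $I'$ is cyclic and
$I'/(I'\cap J)\cong R/\f(\chi)$, we have $I'\cap J=\f(\chi)I'$. So $(\chi,I/J)\in\Sigma$
by~(S1). Thus $\Sigma$ consists of all labelled sections with top and bottom in $\LL$
whose functions lie in $\A$.

\subsection{Surjectivity.}
Let $\A$ be an S-ring as in Theorem~\ref{span}, and define $\LL$ and $\Sigma$ by the two
descriptions just obtained. By that theorem, $\A$ is spanned by the functions of the
members of $\Sigma$. Condition~(S1) follows from Lemma~\ref{persp}. By duality, it
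remains to check~(S2).

Let $I=Rg\in\LL$, and let $\theta,\theta'$ be the functions of members of $\Sigma$ with
top $I$ and labels $\chi,\chi'$. Then $\theta\overline{\theta'}\in\A_\psi$, where
$\psi=\chi/\chi'$, and this function does not vanish at $g$. So some member of $\Sigma$
with label $\psi$ has a function that does not vanish at $g$. Its top contains $I$.
Multiplying by $\one_I$ and using Lemma~\ref{persp}, we get a member with label $\psi$
and top $I$. Thus $\Top(I)$ is a group.

The second part of (S2) is trivial in the dense case. In the other case, let $J$ be the
bottom of $\theta$, and let $M_1,\ldots,M_k$ be the maximal submodules of $I$ containing
$J$. Then
$$
|\theta|^2=\prod_{i=1}^k(\one_I-\one_{M_i})\,\one_I .
$$
On expanding, we get a combination of indicators of pairwise distinct submodules in which
each $\one_{M_i}$ has coefficient $-1$. On the other hand, $|\theta|^2\in\A_1$ is a
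combination of the $\one_L$ with $L\in\LL$. So $M_i\in\LL$ by Lemma~\ref{indep}.\bull

\section{Chain rings}\label{schain}

\subsection{Proof of Theorem~\ref{chain}.}
Given a system on $R$, set
$$
D=\{i:\ \m^i\in\LL\},\qquad P(i,j)=\{\chi:\ (\chi,\m^i/\m^j)\in\Sigma\}.
$$
In a chain, a nonzero section is perspective only to itself. So Definition~\ref{sys}
becomes conditions (1) and~(2), and the correspondence follows from Theorem~\ref{main}.

Let $P(0,n)=\emptyset$. If $D=\{0,n\}$, then the rank is~$2$. Otherwise, let $a$ and $b$
be the least and the greatest elements of $D\setminus\{0,n\}$. Every member of $\Sigma$
has its top inside $\m^a$ or its bottom containing $\m^b$. So $\A$ satisfies the
$\m^a/\m^b$-condition. Conversely, let $\chi\in P(0,n)$. The function
$\theta(\chi,R/0)$ has support $R^\times$, and it has no nonzero period by
Lemma~\ref{fourier}. So $\A$ is neither of rank $2$ nor a non-trivial generalized wreath
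product.

Finally, $\cyc(K,R)$ is the sum of the spaces $E_\chi$ with $\chi(K)=1$, and $E_\chi$ is
spanned by all character functions with label $\chi$. This proves the last
statement.\bull

\subsection{Two lemmas.}
Let $p$ be the characteristic of the residue field.

\begin{lemma}\label{reflect}
If $P(i,j)\ne\emptyset$ and $1\le c<j-i$, then $P(i,i+c)=P(j-c,j)$.
\end{lemma}
\proof Let $\psi\in P(i,j)$ and $\chi\in P(i,i+c)$. The character $\chi\psi$ has level
$j-i$ and lies in $\Top(\m^i)$. So it lies in $P(i,j)$, whence
$\chi=(\chi\psi)\psi^{-1}\in\Bot(\m^j)$. This gives one inclusion, and the other is
symmetric.\bull

\begin{lemma}\label{power}
Let $\chi$ have level $c\ge3$. Then $\chi^p$ has level $c-1$ in each of the following
cases: $R$ is a Galois ring and $p$ is odd; $R$ is a Galois ring and $c\ge4$; $R$ has
length $3$ and $2\in\m^2$.
\end{lemma}
\proof It suffices to check that $U_k^p=U_{k+1}$ for $k\ge c-2$. For a Galois ring this
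follows from the congruence $(1+p^ka)^p\equiv1+p^{k+1}a$ modulo $p^{k+2}$, which holds
unless $p=2$ and $k=1$. In the last case $(1+a)^2=1+a^2$ for $a\in\m$, and squaring is
surjective on the residue field.\bull

\subsection{Proof of Theorem~\ref{galois}.}
By Theorem~\ref{chain} we have to find the non-cyclotomic S-rings with
$P(0,n)\ne\emptyset$. For $n\le2$ there are none, by condition~(1) and
Lemma~\ref{reflect}.

Let $n\ge4$. By Lemma~\ref{power}, $P(0,c)\ne\emptyset$ for $3\le c\le n$. Applying
Lemma~\ref{reflect} to the intervals of length $c+1$, we see by downward induction on $c$
that $P(i,i+c)$ does not depend on $i$ for each $c\ge2$. In particular, all sets
$P(i,i+3)$ are nonempty, and so $D=\{0,\ldots,n\}$. The same lemma for the intervals of
lengths $3$ and $4$ gives $P(i,i+1)=P(i+2,i+3)$ and $P(0,1)=P(3,4)$. Hence $P(i,i+1)$ does
not depend on $i$ either, and the S-ring is cyclotomic.

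Let $n=3$. Then $D=\{0,1,2,3\}$, $P(0,2)=P(1,3)$ and $P(0,1)=P(2,3)$. If
$P(0,2)\ne\emptyset$, then also $P(1,2)=P(0,1)$, and the S-ring is cyclotomic. So the
group $G=\Top(R)$ has a character of level $3$ and none of level~$2$. For such a group
$G$, conditions (1) and (2) hold iff $G'=\{1\}\cup P(1,2)$ is a group. The S-ring is
non-cyclotomic iff $P(1,2)\ne P(0,1)$.

It remains to identify $G$. Its elements of odd order have level at most $1$, and the
non-trivial elements of its Sylow $2$-subgroup $G_2$ have level $3$. So $G_2$ restricts
injectively to $U_2$. The square of any character has level at most~$2$, so $G_2$ is
trivial on $U^2=\{1+4(a+a^2):\ a\in R\}$. The latter group has index $2$ in $U_2$. Hence
$G_2$ is generated by a character of order $2$ and level $3$. Such characters exist
because $U^2\ne U_2$, and any group $G$ with such a Sylow subgroup is allowed.

Let $K$ and $K'$ be the annihilators of $G$ and $G'$ in $R^\times$. The conditions
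obtained are exactly those in the theorem, and (\ref{basic}) gives the basic sets. A
group $K'\ge U$ other than $KU$ exists iff $R^\times\ne U$, i.e. iff $d>1$.\bull

\section{Proof of Theorem~\ref{LM}}\label{sLM}

In the first three subsections $R$ satisfies the hypothesis of the theorem and $\A$ is an
S-ring over $R$ with system $(\LL,\Sigma)$. Let $n_p$ be the length of $R_p$, and $\m_p$
the maximal ideal of $R$ containing $p$.

Call a character {\it $p$-primary} if its order is a power of $p$. For such a character
$\psi$ and $p'\ne p$ we have $c_{p'}(\psi)\le1$, with equality only if $p$ divides
$q_{p'}-1$. If $c_p(\chi)\ge2$, then the $p$-primary part $\psi$ of $\chi$ is a power of
$\chi$, and $c_p(\psi)=c_p(\chi)$. By Lemma~\ref{power}, the characters
$\psi,\psi^p,\psi^{p^2},\ldots$ take every level at $p$ from $c_p(\chi)$ down to $2$,
except that level $2$ may be missed when $R_p=\ZZ_{2^n}$.

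\subsection{Ideals inside a labelled section.}

\begin{lemma}\label{inside}
If $(\chi,I/J)\in\Sigma$, then every ideal between $J$ and $I$ belongs to $\LL$.
\end{lemma}
\proof These ideals are intersections of the ideals $\m_p^aI$ with $0\le a\le c_p(\chi)$.
For $a\le1$ the latter lie in $\LL$ by~(S2). Let $\psi\in\Top(I)$ be $p$-primary with
$c_p(\psi)=c\ge2$, and let $J'=\f(\psi)I$. For $p'\ne p$ the $p'$-component of $I/J'$ is
zero or simple. So $\m_p^cI$ and $\m_p^{c-1}I$ are sums of $J'$ and of some ideals $L\le I$
with $L/J'$ simple. By (S3) they lie in $\LL$. Applying this to the powers of $\chi$
described above, we obtain all $a\ge2$.\bull

\subsection{Reduction to the dense case.}

\begin{lemma}\label{dense}
Suppose that $\A$ is not of rank~$2$ and is not a non-trivial tensor or generalized wreath
product. Then $\A$ is dense, and whenever $n_p\ge2$, some member of $\Sigma$ has a label
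$\chi$ with $c_p(\chi)=n_p$.
\end{lemma}
\proof Let $M$ be a maximal member of $\LL\setminus\{R\}$. If $L',L''\in\LL$ are not
contained in $M$, then $(L'\cap L'')+M=R$ by distributivity. So there is a smallest
$L\in\LL$ not contained in $M$. Say that $(\chi,I/J)\in\Sigma$ is {\it crossing} if
$I\not\le M$ and $J\le M$. For every other member we have $I\le M$ or $J\ge L$.

Suppose that there is no crossing member. If $L\cap M\ne0$, then $\A$ satisfies the
$M/(L\cap M)$-condition non-trivially. If $L\cap M=0$, then $R=M\oplus L$, and
$\A=\A_M+\A_M*\one_L$ by Lemma~\ref{persp}. So $\A$ has rank~$2$, or is the tensor product
of $\A_M$ and an S-ring of rank~$2$. All this is excluded.

Thus there is a crossing member $(\chi,I/J)$. Any ideal $N\ge M$ equals $(N\cap I)+M$, and
so lies in $\LL$ by Lemma~\ref{inside}. Therefore $M=\m_p$ for some $p$, and $L\ge R_p$.
For any crossing member we have $I\ge R_p$. So $J+R_p\in\LL$ by Lemma~\ref{inside}, whence
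\begin{equation}\label{cross}
L\le J+R_p .
\end{equation}

If $L\cap M=0$, then $L=R_p$ is a field. Otherwise, let $N$ be any minimal nonzero member
of $\LL$ inside $L\cap M$. Since $\A$ does not satisfy the $M/N$-condition, there is
$(\chi,I/J)\in\Sigma$ with $I\not\le M$ and $J\not\ge N$. This member is crossing, and
$J\cap N=0$. By (\ref{cross}) and distributivity, $N\le R_p$. As $R_p$ is a chain ring,
this gives $J_p=0$, i.e. $c_p(\chi)=n_p$.

Since $N$ was arbitrary, every nonzero member of $\LL$ inside $L\cap M$ has a nonzero
$p$-component. Hence $J\cap L=0$, and $L=R_p$ by~(\ref{cross}). Each ideal $H$ of $R_p$
equals $L\cap(J+H)$, and so lies in $\LL$ by Lemma~\ref{inside}.

We have shown that each maximal member of $\LL\setminus\{R\}$ has the form $\m_p$, where
$p$ has the required property and all ideals of $R_p$ lie in $\LL$. The sum of these
rings $R_p$ belongs to $\LL$ and is contained in no such maximal member. So it equals $R$,
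and the lemma follows.\bull

\subsection{Moving the labels.}
Let $\A$ be as in Lemma~\ref{dense}; we prove that it is cyclotomic. A labelled section is
determined by its label and by its {\it positions} $I_p$ at all primes $p$. Call $p$
{\it free} if membership in $\Sigma$ is not affected by changing the position at $p$ alone.
By~(S1) such a change is always harmless when $\chi_p=1$, and there is only one position
when $c_p(\chi)=n_p$. In particular, $p$ is free if $R_p$ is a field. If all primes are
free, then $\A$ is the sum of the spaces $E_\chi$ with $\chi\in\Top(R)$, and so is
cyclotomic.

Let $n_p\ge2$. Since $\Gamma(R)$ has no directed cycle, we may assume by induction that
all primes $p'$ with $p\mid q_{p'}-1$ are free. Call a character {\it mobile} if all
sections labelled by it are in $\Sigma$.

\begin{lemma}\label{shift}
Suppose that there is a mobile $p$-primary character $\psi$ with $c_p(\psi)=c+1\ge2$. Then
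for the labels $\chi$ with $c_p(\chi)=c$, membership in $\Sigma$ does not depend on the
position at $p$.
\end{lemma}
\proof Let $(\chi,I/J)\in\Sigma$ and $J_p\ne0$. We show that the position at $p$ can be
lowered by one step. Raising it is symmetric, with tops and bottoms interchanged.

The set $F$ of all $p'\ne p$ with $\psi_{p'}\ne1$ consists of free primes. So we may assume
that $I_{p'}=R_{p'}$ for $p'\in F$. Then $\psi$ labels a section with top $I$. As $\psi$ is
mobile, (S2) shows that $\chi\psi$ labels a member of $\Sigma$ with top $I$. Change the
positions of this member at the primes from $F$ so that its bottom $J'$ has $J'_{p'}=0$ for
$p'\in F$. Since $c_p(\chi\psi)=c+1$, we have $J'_p=\m_pJ_p$, and $\psi$ labels a section
with bottom $J'$. By (S3), the character $\chi=(\chi\psi)\psi^{-1}$ labels a member of
$\Sigma$ with bottom $J'$. Its position at $p$ is $\m_pI_p$, and its positions outside
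$F\cup\{p\}$ are the original ones. It remains to restore the positions at the primes
from~$F$.\bull

By Lemma~\ref{dense}, some member of $\Sigma$ has a $p$-primary label $\psi$ with
$c_p(\psi)=n_p$. It has only one position at $p$, and all other primes at which it is
non-trivial are free. So $\psi$ is mobile, and Lemma~\ref{shift} applies with $c=n_p-1$.
If $\psi^p$ has level $n_p-1$ at $p$, then it is now mobile too, and we can continue. In
this way Lemma~\ref{shift} applies to every $c$ with $1\le c<n_p$, except possibly for
$c=1$ when $R_p=\ZZ_{2^n}$. But that ring has no characters of level~$1$. Thus $p$ is free,
and the first part of Theorem~\ref{LM} is proved.

\subsection{Non-classical chain rings.}
A non-classical chain ring has a quotient $R$ of one of the following types, where $n$ is
the length of $R$:
\begin{enumerate}
\tm{a} $n=3$, $p$ is odd and $p\in\m^2$,
\tm{b} $R=\GR(8,d)$ with $d>1$,
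\tm{c} $n=4$ and $2\in\m^2$.
\end{enumerate}
Case (b) is covered by Theorem~\ref{galois}. In case (a) we have $U_1^p=1$. In case~(c),
the element $(1+a)^2$ lies outside $U_3$ for $a\in\m\setminus\m^2$ and equals $1$ for
$a\in\m^2$. So in both cases $U_{n-1}\not\le U_1^p$, and there is a character $\chi$ of
order $p$ and level $n$.

Set $P(0,n)=\langle\chi\rangle\setminus\{1\}$. In case (a), let $D=\{0,1,2,3\}$ and let
$P(1,2)$ be the set of all characters of level $1$, which is nonempty. In case (c), let
$D=\{0,1,3,4\}$. Let all other sets $P(i,j)$ be empty. By Theorem~\ref{chain} these data
define an S-ring that is not of rank~$2$, not cyclotomic, and not a non-trivial
generalized wreath product. A local ring is not a direct sum of two nonzero ideals, so
there is no tensor decomposition either.\bull

\section{Appendix}\label{app}

\subsection{S-rings.}
We identify the complex group algebra of $V$ with the space of functions $V\to\C$. An
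{\it S-ring over $V$} is a subspace $\A$ that is closed under convolution and is spanned by
the indicators of the classes of a partition of $V$. The classes are called {\it basic
sets}; it is required that $\{0\}$ is one of them and that $R^\times$ permutes them. The
usual symmetry axiom holds because $-1\in R^\times$. The {\it rank} is $\dim\A$, and an
{\it $\A$-set} is a union of basic sets.

A unital algebra of functions under pointwise multiplication consists of all functions
constant on the classes of some partition. Hence a subspace is an S-ring over $V$ iff it
is $R^\times$-invariant, contains $\one_V$ and $\one_{\{0\}}$, and is closed under both
multiplications. If $\varphi\in\A$, then $\overline\varphi,|\varphi|\in\A$ and the level
sets of $\varphi$ are $\A$-sets (the Schur--Wielandt principle~\cite{W64}).

Since $X+Y=\supp(\one_X*\one_Y)$, sums of $\A$-sets are $\A$-sets, and so is the subgroup
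generated by an $\A$-set. In particular, the $\A$-submodules are closed under sums and
intersections. For $\A$-submodules $I$ and $J$, the functions in $\A$ supported on $I$ form
an S-ring $\A_I$ over $I$, and those constant on the cosets of $J$ form an S-ring
$\A_{V/J}$ over $V/J$.

\subsection{Duality.}
The character group $\wh V$ is an $R$-module via $(r\xi)(x)=\xi(rx)$. The Fourier transform
$\wh\varphi(\xi)=\sum_x\varphi(x)\xi(x)$ interchanges the two multiplications up to a
scalar, and takes $E_\chi$ to $E_{\chi^{-1}}$. So the image $\wh\A$ of an S-ring $\A$ is an
S-ring over $\wh V$. For a subgroup $H$ with annihilator $H^\bot$ we have
$\wh{\one_H}=|H|\one_{H^\bot}$. Thus $H$ is an $\A$-set iff $H^\bot$ is an $\wh\A$-set. The
group of periods of $\varphi\in\A$ is the annihilator of $\langle\supp\wh\varphi\rangle$,
and is therefore an $\A$-set.

\subsection{Products.}
An S-ring $\A$ is a {\it non-trivial tensor product} if $V=I\oplus I'$ for nonzero
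$\A$-submodules $I,I'$ and $\A=\A_I\otimes\A_{I'}$. Given $\A$-submodules $J\le I$, it
satisfies the {\it $I/J$-condition} if every basic set outside $I$ is a union of cosets of
$J$ or, equivalently, if $\A=\A_I+\A_{V/J}$. If this holds with $J\ne0$ and $I\ne V$, then
$\A$ is a {\it non-trivial generalized wreath product}.

\begin{thebibliography}{99}

\bibitem{EP05}
S.~Evdokimov, I.~Ponomarenko, {\it A new look at the Burnside--Schur theorem},
Bull. London Math. Soc. {\bf 37} (2005), 535--546; arXiv:math/0310373.

\bibitem{EP08}
S.~Evdokimov, I.~Ponomarenko, {\it Normal cyclotomic schemes over a finite commutative
ring}, St.~Petersburg Math. J. {\bf 19} (2008), 911--929; arXiv:math/0608469.

\bibitem{EP10}
S.~Evdokimov, I.~Ponomarenko, {\it Schur rings over a Galois ring of odd characteristic},
J. Combin. Theory Ser.~A {\bf 117} (2010), 827--841.

\bibitem{EP13}
S.~Evdokimov, I.~Ponomarenko, {\it Schurity of S-rings over a cyclic group and generalized
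wreath product of permutation groups}, St.~Petersburg Math. J. {\bf 24} (2013), 431--460.

\bibitem{EP14}
S.~Evdokimov, I.~Ponomarenko, {\it Schur rings over a product of Galois rings},
Beitr. Algebra Geom. {\bf 55} (2014), 105--138; arXiv:0912.1559.

\bibitem{La53}
E.~Lamprecht, {\it Allgemeine Theorie der Gau\ss schen Summen in endlichen kommutativen
Ringen}, Math. Nachr. {\bf 9} (1953), 149--196.

\bibitem{LM96}
K.~H.~Leung, S.~H.~Man, {\it On Schur rings over cyclic groups, II},
J. Algebra {\bf 183} (1996), 273--285.

\bibitem{LM98}
K.~H.~Leung, S.~H.~Man, {\it On Schur rings over cyclic groups},
Israel J. Math. {\bf 106} (1998), 251--267.

\bibitem{MD74}
B.~R.~McDonald, {\it Finite rings with identity}, Marcel Dekker, New York, 1974.

\bibitem{Mo80}
P.~Morton, {\it On the eigenvectors of Schur's matrix},
J. Number Theory {\bf 12} (1980), 122--127.

\bibitem{Mu93}
M.~Muzychuk, {\it The structure of rational Schur rings over cyclic groups},
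European J. Combin. {\bf 14} (1993), 479--490.

\bibitem{Po74}
R.~P\"oschel, {\it Untersuchungen von S-Ringen, insbesondere im Gruppenring von
$p$-Gruppen}, Math. Nachr. {\bf 60} (1974), 1--27.

\bibitem{W64}
H.~Wielandt, {\it Finite permutation groups}, Academic Press, New York, 1964.

\end{thebibliography}
\end{document}
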